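\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hess}{\mathrm{D}^{2}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{Short Proofs of the Dimension-Free Bounds\\
for Brenier Maps to Compact Log-Concave Targets}
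\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T=\nabla\Phi$ be the Brenier map from $e^{-V}\dd x$ to a measure with compact convex support $K$. We give short proofs of the two main theorems of Gw\'o\'zd\'z on such maps. The first states that, if $\Hess V\preceq Q$ and the target is log-concave, then $\partial_{vv}\Phi\leq C\sqrt{\langle Qv,v\rangle}\,w_{K}(v)$, where $w_{K}$ is the width of $K$. We prove it by maximising a combination of three values of $\Phi$, with an explicit constant $C=0.4317\ldots$ that is slightly smaller than the original one. The second is the sharp bound on $\Lip(T)$ for a Gaussian source in terms of the diameter and curvature of the target. In each proof, a suitable basis reduces the multidimensional part to scalar inequalities. Neither proof needs an a priori Hessian bound, and one approximation serves both.
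\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $T$ be the Brenier map \cite{Brenier,McCann} from the standard Gaussian measure on $\R^{d}$ to the uniform measure on a convex body $K$. Kolesnikov showed that $\Lip(T)\leq C\sqrt d\,\diam(K)$ and asked for a dimension-free estimate \cite[Theorem 4.2 and Problem 4.3]{Kolesnikov}. Gw\'o\'zd\'z \cite{Gwozdz} answered this question with two theorems: a directional estimate for general sources, and a sharp estimate for Gaussian ones. Our purpose is to prove both, in their full generality, by simpler arguments. No result of \cite{Gwozdz} is used.

\subsection{Notation}

For a symmetric matrix $A$, we write $A[v]:=\langle Av,v\rangle$. Vector subscripts denote directional derivatives, so that $\Phi_{vv}=\Hess\Phi[v]$. The width of a bounded set $K$ along $v\in\R^{d}$ is $w_{K}(v):=\sup_{y,y'\in K}\langle y-y',v\rangle$. Log-concave measures may be supported on proper affine subspaces. Normalising constants are absorbed into the potentials. If $\mu$ is absolutely continuous, there is a $\mu$-almost everywhere unique gradient of a convex function that pushes $\mu$ to $\nu$, without any moment assumption \cite{McCann}. We call it the Brenier map, and we identify it with its continuous representative when there is one.

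\subsection{Main results}

We set
\begin{equation}\label{eq:C0}
C_{0}:=\left(\sqrt{2\pi}\int_{0}^{1}\frac{2(1-t)}{\sqrt{1+6t^{2}/5}}\dd t\right)^{-1}=0.4317\ldots.
\end{equation}
The following statements contain Theorems 1.1 and 1.4 of \cite{Gwozdz}.

\begin{theorem}[Support--curvature theorem]\label{thm:width}
Let $Q\succ0$, and let $\mu=e^{-V}\dd x$ be a probability measure on $\R^{d}$ such that $x\mapsto\frac12Q[x]-V(x)$ is finite and convex. Let $\nu$ be a log-concave probability measure with compact support $K$. The Brenier map $T=\nabla\Phi$ from $\mu$ to $\nu$ satisfies
\[
\partial_{vv}\Phi\leq C_{0}\sqrt{Q[v]}\,w_{K}(v)\qquad(v\in\R^{d})
\]
in the sense of distributions. Moreover, $T$ is defined everywhere, $T(\R^{d})\subset K$, and $\Lip(T)\leq C_{0}\sqrt{\|Q\|_{\op}}\,\diam(K)$.
\end{theorem}

\begin{theorem}[Sharp Gaussian diameter bound]\label{thm:gauss}
Let $\Lambda>0$ and $\rho\in\R$. Let $\nu$ be a probability measure whose support has diameter $D\in(0,\infty)$, and assume that $e^{-\rho|y|^{2}/2}\nu$ is log-concave. The Brenier map $T$ from $\mathcal{N}(0,\Lambda^{-1}\Id)$ to $\nu$ satisfies
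\begin{equation}\label{eq:gauss}
\Lip(T)\leq\sqrt{\frac{\Lambda}{2\pi}}\int_{-D/2}^{D/2}e^{\rho t^{2}/2}\dd t.
\end{equation}
For all $d$, $\Lambda$, $\rho$, and $D$, the right-hand side is the supremum of $\Lip(T)$ over full-dimensional targets of this kind. It is attained when $d=1$.
\end{theorem}

If $\nu$ has density $e^{-W}$ on a convex body, the hypothesis of Theorem \ref{thm:gauss} says that $W+\frac\rho2|\cdot|^{2}$ is convex. Remark \ref{rem:convex} also recovers the bound for convex source potentials in \cite[Theorem 1.5]{Gwozdz}. We do not treat the further results of that paper on nonconvex source potentials with $\rho>0$, or its one-dimensional refinements.

\subsection{Constants}

In \cite{Gwozdz}, Theorem \ref{thm:width} is proved with a constant $C_{1}=0.43375\ldots$, evaluated by numerical integration. We check that $C_{0}<C_{1}$ in Section \ref{sec:constants}, independently of that evaluation. By Theorem \ref{thm:gauss}, no constant below $1/\sqrt{2\pi}=0.3989\ldots$ is possible.

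\subsection{Related works}

\paragraph{The original proofs.}
For Theorem \ref{thm:width}, Gw\'o\'zd\'z maximises $\Phi(x+sv)-\Phi(x)-s\Phi_{v}(x)$, minus a penalty, jointly in $x$ and $s$. We borrow the idea of varying the length against a penalty. Her argument goes through the linearised Monge--Amp\`ere operator and a coercivity inequality for a Bregman divergence plus a Schur complement. It also needs a penalisation at infinity, a qualitative Hessian bound from Caffarelli's contraction theorem \cite{Caffarelli}, and four successive approximations. Our test function avoids all of these.

For Theorem \ref{thm:gauss}, we keep her two-point function, which is a modulus of convexity in the sense of Andrews and Clutterbuck \cite{AndrewsClutterbuck}, together with her profiles and extremal examples. What we replace is the core of the proof, \cite[Lemma 4.1]{Gwozdz}. Its boundary analysis, block decomposition, Gaussian reflection coupling, and noncommutative trace inequality become Lemma \ref{lem:compact} and a simultaneous diagonalisation.

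\paragraph{Three-point methods.}
Maximising the gap between a function and its chords is Korevaar's concavity method \cite{Korevaar}. The quantity that we bound is a directional version of the modulus of smoothness studied by Az\'e and Penot \cite{AzePenot}, which Gozlan and Sylvestre \cite{GozlanSylvestre} estimated for Brenier potentials by entropic regularisation. Hung, Liu, and Trudinger \cite{HLT} use a maximum principle on three collinear points to prove interior second derivative estimates for the Monge--Amp\`ere equation. Ruan \cite{Ruan} combines Hadamard's inequality with a concave mean to compare determinants on contact sets, in a contraction criterion for transport maps.

\subsection{Proof strategy}

In both proofs, we suppose that an inequality between collinear points fails, and we examine a configuration where it fails the most. The second-order conditions show that $d-1$ of the directions in a well-chosen basis contribute to the Monge--Amp\`ere equation with the favourable sign. What remains is an inequality on the line through the points, and the profile is chosen to contradict it. For Theorem \ref{thm:width}, there are three points in the source, and the basis is orthogonal for the Hessian at the middle one. For Theorem \ref{thm:gauss}, there are two points in the target, and the basis is orthogonal for both Hessians.

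\subsection{Organisation}

Section \ref{sec:smooth} contains the three-point estimate for smooth data. Section \ref{sec:approx} gives the approximation and proves Theorem \ref{thm:width}. Theorem \ref{thm:gauss} is proved in Section \ref{sec:diam}, which does not use the three-point estimate. Section \ref{sec:constants} compares the constants.

\section{Maximum principle estimates in the smooth setting}\label{sec:smooth}

\subsection{The smooth setting}

We make two assumptions.
\begin{enumerate}[label=(S\arabic*),leftmargin=3.2em]
\item $\Omega\subset\R^{d}$ is bounded, open, and strictly convex, that is, the open segment between any two distinct points of $\overline\Omega$ lies in $\Omega$.
\item $\mu=e^{-V}\dd x$ and $\nu=e^{-W}\1_{\Omega}\dd y$ are probability measures, with $V,W\in C^{\infty}(\R^{d})$.
\end{enumerate}
As in \cite{Gwozdz}, we rely on Caffarelli's regularity theory in the form given by Cordero-Erausquin and Figalli \cite[Theorem 1]{CorderoFigalli}: the Brenier map from a smooth positive density on $\R^{d}$ to a smooth density on a bounded open convex set $\Omega$, bounded away from $0$ and $\infty$, is a smooth diffeomorphism from $\R^{d}$ onto $\Omega$. (For $d=1$, this is clear from the monotone rearrangement.) We denote this map by $T=\nabla\Phi$ and its inverse by $S=\nabla\Psi$. The Hessians of $\Phi$ and $\Psi$ are positive definite, and
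\begin{equation}\label{eq:MA}
\log\det\Hess\Phi=W(T)-V,\qquad\log\det\Hess\Psi=V(S)-W.
\end{equation}
The next lemma provides the extremal configurations in both proofs.

\begin{lemma}[Compactness]\label{lem:compact}
Assume \textup{(S1)--(S2)}, and let $c,C>0$. The set of pairs $(x,x')$ with
\[
|T(x)-T(x')|\geq c,\qquad\langle T(x)-T(x'),x-x'\rangle\leq C
\]
is compact.
\end{lemma}

\begin{proof}
The set is closed. By (S1), the midpoints of the segments in $\overline\Omega$ of length at least $c$ form a compact subset of $\Omega$. Hence there are $r,M>0$ such that $S$ is defined, with $|S|\leq M$, within distance $r$ of every such midpoint. Given a pair in the set, let $y:=T(x)$, $y':=T(x')$, and $\bar y:=(y+y')/2$. If $|q-\bar y|\leq r$, monotonicity gives $\langle x,y-q\rangle\geq\langle S(q),y-q\rangle\geq-M\diam(\Omega)$. Optimising over $q$, we get
\[
r|x|\leq\langle x,y-\bar y\rangle+M\diam(\Omega).
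\]
Adding the same inequality for $x'$ yields $r(|x|+|x'|)\leq C/2+2M\diam(\Omega)$.
\end{proof}

\subsection{The profile}

Let $\tau$ and $\tau'$ be independent random variables with density $2(1-t)$ on $[0,1]$, so that $\E\tau^{2}=1/6$. For $L,\ell>0$, we define
\[
h(\ell):=L\,\E\exp\Bigl(-\frac{\ell^{2}}{8}\bigl(1+\tfrac65\tau^{2}\bigr)\Bigr),
\qquad
\theta(\ell):=\int_{0}^{\ell}\Bigl(1-\frac t\ell\Bigr)h(t)\dd t,
\]
and
\[
k(\ell):=\frac{2\theta(\ell)}{\ell}=\int_{0}^{1}2(1-t)h(t\ell)\dd t,
\qquad
m(\ell):=2\theta'(\ell)=\int_{0}^{1}2t\,h(t\ell)\dd t.
\]

\begin{lemma}[Properties of the profile]\label{lem:profile}
We have $k(0+)=L$, and $\theta$ increases to $L/C_{0}$. For every $\ell>0$,
\[
\ell\theta''=h-m,\qquad h<m<k,\qquad k>e^{\ell^{2}/8}h.
\]
\end{lemma}

\begin{proof}
The limits are $h(0+)=L$ and $\int_{0}^{\infty}h=L\sqrt{2\pi}\,\E(1+\frac65\tau^{2})^{-1/2}=L/C_{0}$. The identity is $(\ell\theta)''=h$, and $h<m<k$ holds because $h$ is strictly decreasing. Finally, $\E(1+\frac65\tau^{2})=\frac65$, so Jensen's inequality in $\tau$ gives
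\[
k(\ell)=L\,\E\exp\Bigl(-\frac{\ell^{2}}{8}\tau'^{2}\bigl(1+\tfrac65\tau^{2}\bigr)\Bigr)
>L\,\E\exp\Bigl(-\frac{\ell^{2}}{8}\cdot\tfrac65\tau'^{2}\Bigr)=e^{\ell^{2}/8}h(\ell).\qedhere
\]
\end{proof}

\subsection{The three-point estimate}

\begin{proposition}[Three-point estimate]\label{prop:three}
Assume \textup{(S1)--(S2)} and that $W$ is convex. If $v\neq0$ and $V_{vv}\leq1$ on $\R^{d}$, then $\Phi_{vv}\leq C_{0}w_{\Omega}(v)$ on $\R^{d}$.
\end{proposition}

\begin{proof}
Let $w:=w_{\Omega}(v)$, and take the profile with any $L>C_{0}w$. For $x\in\R^{d}$ and $a,b>0$, we write
\[
\ell:=a+b,\qquad x_{+}:=x+av,\qquad x_{-}:=x-bv,\qquad\lambda_{+}:=b/\ell,\qquad\lambda_{-}:=a/\ell,
\]
so that $x=\lambda_{+}x_{+}+\lambda_{-}x_{-}$, and we set
\[
Z(x,a,b):=\lambda_{+}\Phi(x_{+})+\lambda_{-}\Phi(x_{-})-\Phi(x)-\frac{ab}{\ell}\,\theta(\ell).
\]
It suffices to show that $Z\leq0$, since $a=b\downarrow0$ then gives $\Phi_{vv}\leq k(0+)=L$. Suppose that $\eta:=\sup Z>0$.

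\textit{Localisation.}
Let $\Delta:=\langle T(x_{+})-T(x_{-}),v\rangle\leq w$. By convexity of $\Phi$,
\[
\frac{\ell}{ab}Z=\frac{\Phi(x_{+})-\Phi(x)}{a}-\frac{\Phi(x)-\Phi(x_{-})}{b}-\theta(\ell)\leq\Delta-\theta(\ell).
\]
Since $\theta(\infty)>w$, the length $\ell$ is bounded on the set $\{Z\geq\eps\}$, for any $\eps>0$. On this set, we also have $\eps\leq\min\{a,b\}\Delta$, so $a$, $b$, and $\Delta$ are bounded away from zero, while $\langle T(x_{+})-T(x_{-}),x_{+}-x_{-}\rangle\leq\ell w$ is bounded. By Lemma \ref{lem:compact}, the set is compact. We fix a maximum point $(x,a,b)$ of $Z$, evaluate $h$, $k$, and $m$ at $\ell$, and write
\[
u(t):=\Phi(x+tv),\qquad u_{0}:=u''(0),\qquad u_{+}:=u''(a),\qquad u_{-}:=u''(-b).
\]

\textit{Translating the triple.}
Let $A_{0}:=\Hess\Phi(x)$ and $A_{\pm}:=\Hess\Phi(x_{\pm})$. Maximality in $x$ gives
\[
\sum_{\pm}\lambda_{\pm}T(x_{\pm})=T(x),\qquad\sum_{\pm}\lambda_{\pm}A_{\pm}\preceq A_{0}.
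\]
We complete $v_{1}:=v$ to an $A_{0}$-orthogonal basis $(v_{j})$. Hadamard's inequality in this basis reads $\det A_{0}/\det A_{\pm}\geq\prod_{j}A_{0}[v_{j}]/A_{\pm}[v_{j}]$. By concavity of the logarithm, $\sum_{\pm}\lambda_{\pm}\log(A_{0}[v_{j}]/A_{\pm}[v_{j}])\geq0$ for every $j$. We keep only $j=1$, and use \eqref{eq:MA}, the convexity of $W$, and $V_{vv}\leq1$:
\begin{equation}\label{eq:line}
\sum_{\pm}\lambda_{\pm}\log\frac{u_{0}}{u_{\pm}}
\leq\sum_{\pm}\lambda_{\pm}\log\frac{\det A_{0}}{\det A_{\pm}}
\leq\sum_{\pm}\lambda_{\pm}V(x_{\pm})-V(x)\leq\frac{ab}{2}.
\end{equation}
The rest of the proof concerns only the function $u$ of one variable.

\textit{Moving the middle point.}
Up to an affine function of $t$, the quantity $Z(x+tv,a-t,b+t)$ equals $kt^{2}/2-u(t)$. It is maximal at $t=0$, so $u_{0}\geq k$.

\textit{Moving the endpoints.}
Let $P(t):=(u(t)-u(0)-\eta)/t$ and $N(t):=(u(-t)-u(0)-\eta)/t$. The inequality $Z(x,a',b')\leq\eta$ is equivalent to
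\[
P(a')+N(b')\leq\theta(a'+b'),
\]
and equality holds at $(a,b)$. Thus $P'(a)=N'(b)=m/2$. Differentiating $tP(t)$ and $tN(t)$ twice, we find $u_{+}=m+aP''(a)$ and $u_{-}=m+bN''(b)$. The second-order condition is therefore
\[
\frac{m-u_{+}}{a}\,\xi_{+}^{2}+\frac{m-u_{-}}{b}\,\xi_{-}^{2}\geq\frac{m-h}{\ell}\,(\xi_{+}+\xi_{-})^{2}\qquad(\xi_{\pm}\in\R).
\]
As $m>h$, this forces $u_{\pm}<m$, and the choice $\xi_{+}=a/(m-u_{+})$, $\xi_{-}=b/(m-u_{-})$ gives
\begin{equation}\label{eq:harmonic}
\frac{a}{m-u_{+}}+\frac{b}{m-u_{-}}\leq\frac{\ell}{m-h}.
\end{equation}

\textit{Conclusion.}
We write $u_{\pm}=me^{-1/z_{\pm}}$ and $h=me^{-1/z}$ with $z_{\pm},z>0$. Then \eqref{eq:harmonic} becomes $a\chi(z_{+})+b\chi(z_{-})\leq\ell\chi(z)$, where $\chi(t):=(1-e^{-1/t})^{-1}$. The derivative $\chi'(t)=(2t\sinh\frac1{2t})^{-2}$ is positive and increasing, so Jensen's inequality gives $az_{+}+bz_{-}\leq\ell z$. Hence
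\[
\sum_{\pm}\lambda_{\pm}\log\frac{m}{u_{\pm}}
=\frac{ab}{\ell}\Bigl(\frac1{az_{+}}+\frac1{bz_{-}}\Bigr)
\geq\frac{4ab}{\ell^{2}z}=\frac{4ab}{\ell^{2}}\log\frac mh.
\]
Since $u_{0}\geq k>m$ and $4ab\leq\ell^{2}$, we also have $\log(u_{0}/m)\geq4ab\,\ell^{-2}\log(k/m)$. Adding the two inequalities and comparing with \eqref{eq:line}, we obtain $\log(k/h)\leq\ell^{2}/8$. This contradicts Lemma \ref{lem:profile}.
\end{proof}

\section{Approximation and proof of Theorem \ref{thm:width}}\label{sec:approx}

\begin{lemma}[Approximation]\label{lem:approx}
Let $\mu=e^{-V}\dd x$ be a probability measure with $V$ continuous. Let $\nu$ be a probability measure with compact support $K$ such that $\nu_{0}:=e^{-\rho|y|^{2}/2}\nu$ is log-concave, and let $\eps>0$. There exist a set $\Omega\supset K$, contained in the $\eps$-neighbourhood of $K$, and potentials $V_{n},W_{n}$ satisfying \textup{(S1)--(S2)}, such that $V_{n}$ is a mollification of $V$ plus a constant and $\Hess W_{n}\succeq-\rho\Id$. If their Brenier maps $T_{n}$ are uniformly Lipschitz, then a subsequence converges locally uniformly to the Brenier map $T$ from $\mu$ to $\nu$, and $T(\R^{d})\subset K$.
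\end{lemma}

\begin{proof}
The set $K$ is convex. We choose $r>\max_{K}|y|$ and let $\Omega:=\{y:\operatorname{dist}(y,K)+\eps|y|^{2}/r^{2}<\eps\}$. This sublevel set of a strictly convex function satisfies (S1).

Let $(\zeta_{n})$ be even nonnegative mollifiers, and let $\mu_{n}$ be the normalisation of $e^{-V*\zeta_{n}}\dd x$. The functions $e^{-V*\zeta_{n}}$ converge pointwise to $e^{-V}$. By Jensen's inequality, they are bounded by $e^{-V}*\zeta_{n}$, so their integrals are at most $1$. The lemmas of Fatou and Scheff\'e show that $\mu_{n}\to\mu$ in total variation.

Let $g_{n}$ be the density of $\nu_{0}*\mathcal{N}(0,n^{-1}\Id)$. It is smooth and positive. It is also log-concave, because $\nu_{0}$ has a log-concave density on its affine hull \cite{Borell} and marginals of log-concave functions are log-concave \cite{Prekopa}. We let $\nu_{n}$ be the normalisation of $e^{\rho|y|^{2}/2}g_{n}\1_{\Omega}\dd y$. Then $\Hess W_{n}\succeq-\rho\Id$, and $\nu_{n}\to\nu$ weakly because $K\subset\Omega$.

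The maps $T_{n}$ take values in $\Omega$. If they are uniformly Lipschitz, a subsequence converges locally uniformly to a map $T$, which is the gradient of a convex $C^{1}$ function. Passing to the limit in $\int\varphi(T_{n})\dd\mu_{n}=\int\varphi\dd\nu_{n}$ for bounded continuous $\varphi$ shows that $T_{\#}\mu=\nu$. By uniqueness, $T$ is the Brenier map. The open set $T^{-1}(\R^{d}\setminus K)$ is $\mu$-null, hence empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
We apply Lemma \ref{lem:approx} with $\rho=0$. Mollification gives $\Hess V_{n}\preceq Q$, so for $v\neq0$, Proposition \ref{prop:three} applies to the vector $v/\sqrt{Q[v]}$. The potentials $\Phi_{n}$ of the maps $T_{n}$ therefore satisfy
\[
0\leq\partial_{vv}\Phi_{n}\leq C_{0}\sqrt{Q[v]}\,w_{\Omega}(v)\qquad(v\in\R^{d}).
\]
In particular, $\Lip(T_{n})\leq C_{0}\sqrt{\|Q\|_{\op}}\,\diam(\Omega)$. Both bounds pass to the locally uniform limit $T$, the first in the sense of distributions. We conclude by letting $\eps\downarrow0$.
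\end{proof}

\section{Sharp diameter bounds}\label{sec:diam}

\subsection{The two-point estimate}

\begin{proposition}[Two-point estimate]\label{prop:two}
Assume \textup{(S1)--(S2)}, that $\mu$ is the standard Gaussian measure, and that $\Hess W\succeq-\rho\Id$. For every $R>\diam(\Omega)/2$,
\[
\Lip(T)\leq L:=\frac1{\sqrt{2\pi}}\int_{-R}^{R}e^{\rho t^{2}/2}\dd t.
\]
\end{proposition}

\begin{proof}
We define $f$ on $[0,R)$ by $\int_{0}^{f(s)}e^{-t^{2}/2}\dd t=L^{-1}\int_{0}^{s}e^{\rho t^{2}/2}\dd t$. Then $f(0)=0$ and
\begin{equation}\label{eq:f}
f'=L^{-1}e^{(f^{2}+\rho s^{2})/2},\qquad f''/f'=\rho s+ff'.
\end{equation}
We have $f''\geq0$. This is clear if $\rho\geq0$. If $\rho=-\kappa^{2}$ with $\kappa>0$, then $L^{-1}>\kappa$, so the definition gives $f\geq\kappa s$. Hence $f'\geq\kappa$ and $ff'\geq-\rho s$.

For distinct $y_{+},y_{-}\in\Omega$, we write $\jump{F}:=F(y_{+})-F(y_{-})$ and
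\[
q:=\tfrac12(y_{+}-y_{-}),\qquad s:=|q|,\qquad e:=q/s,\qquad\delta:=\tfrac12\jump{S},\qquad p:=\langle\delta,e\rangle\geq0.
\]
It suffices to show that $p\geq f(s)$ for all pairs, since $s\downarrow0$ then gives $\Hess\Psi\succeq L^{-1}\Id$. Suppose that $\eta:=\sup(f(s)-p)>0$.

\textit{Localisation.}
Where $f(s)-p\geq\eps>0$, the distance $2s$ is bounded away from zero, and $\langle\jump{S},y_{+}-y_{-}\rangle=4sp\leq4Rf(\diam(\Omega)/2)$. By Lemma \ref{lem:compact}, the supremum is attained. Equivalently, the function
\[
Y(y_{+},y_{-}):=\langle\delta,q\rangle-\Theta(q),\qquad\Theta(q):=|q|\bigl(f(|q|)-\eta\bigr),
\]
is nonnegative and vanishes at some pair, which we now fix. At this pair, $p=f-\eta$, and the first two radial derivatives of $\Theta$ are $p+sf'$ and $2f'+sf''$. Both are positive, so $\Hess\Theta(q)\succeq0$.

\textit{First-order conditions.}
Let $B_{\pm}:=\Hess\Psi(y_{\pm})$. Differentiating $Y$ in $y_{+}$ and in $y_{-}$ gives
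\begin{equation}\label{eq:first}
B_{+}e=B_{-}e=:\beta,\qquad s\beta+\delta=(p+sf')e.
\end{equation}
In particular, $B_{\pm}[e]=f'$. Moreover, $e$ is an eigenvector of $B_{-}^{-1}B_{+}$, which is self-adjoint for the scalar product defined by $B_{-}$. We can therefore complete $v_{1}:=e$ to a basis $(v_{j})$ that is orthogonal for both $B_{+}$ and $B_{-}$. At each of the two points,
\begin{equation}\label{eq:trace}
\partial_{e}\log\det\Hess\Psi=\sum_{j}\frac{\Psi_{ev_{j}v_{j}}}{\Psi_{v_{j}v_{j}}}.
\end{equation}

\textit{Second-order conditions.}
Let $v\neq0$ and $c_{\pm}\in\R$. The second derivative of $2Y(y_{+}+tc_{+}v,y_{-}+tc_{-}v)$ at $t=0$ is
\[
s\bigl(c_{+}^{2}\Psi_{evv}(y_{+})-c_{-}^{2}\Psi_{evv}(y_{-})\bigr)
+(c_{+}-c_{-})\bigl(c_{+}B_{+}[v]-c_{-}B_{-}[v]\bigr)
-\tfrac12(c_{+}-c_{-})^{2}\Theta_{vv}(q)\geq0.
\]
For $c_{\pm}=B_{\pm}[v]^{-1/2}$, the middle term is $(c_{+}-c_{-})(1/c_{+}-1/c_{-})\leq0$, so $\jump{\Psi_{evv}/\Psi_{vv}}\geq0$ for every $v\neq0$. For $v=e$ and $c_{\pm}=\pm1$, we get $s\jump{\Psi_{eee}}+4f'-2(2f'+sf'')\geq0$, that is, $\jump{\Psi_{eee}/\Psi_{ee}}\geq2f''/f'$.

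\textit{Conclusion.}
We sum these inequalities over the basis. By \eqref{eq:trace} and \eqref{eq:MA},
\begin{equation}\label{eq:key}
\frac{2f''}{f'}\leq\jump{\partial_{e}\log\det\Hess\Psi}
=\langle\beta,\jump{\nabla V(S)}\rangle-\jump{W_{e}}
\leq\langle\beta,\jump{\nabla V(S)}\rangle+2\rho s.
\end{equation}
For the Gaussian source, $\jump{\nabla V(S)}=2\delta$, and \eqref{eq:first} gives $s\langle\beta,\delta\rangle=spf'+p^{2}-|\delta|^{2}\leq spf'$. Thus $f''/f'\leq\rho s+pf'$. Since $p<f$, this contradicts \eqref{eq:f}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

\begin{proof}
If $T_{1}$ is the Brenier map for $\Lambda=1$, then $T(x)=T_{1}(\sqrt\Lambda\,x)$, so we may assume that $\Lambda=1$. Mollification changes $|x|^{2}/2$ only by a constant, so the sources in Lemma \ref{lem:approx} are all standard Gaussian. Proposition \ref{prop:two} applies to them with $R=D/2+2\eps$. Letting $n\to\infty$ and then $\eps\downarrow0$, we obtain \eqref{eq:gauss}.

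For sharpness, we take the density proportional to $e^{\rho|y|^{2}/2}$ on a box $\prod_{i}[-\ell_{i}/2,\ell_{i}/2]$ with $\sum_{i}\ell_{i}^{2}=D^{2}$. The Brenier map is a product of odd increasing maps of the line. Comparing densities at the origin, we see that the first of them has derivative $(2\pi)^{-1/2}\int_{-\ell_{1}/2}^{\ell_{1}/2}e^{\rho t^{2}/2}\dd t$ there. This gives equality when $d=1$. For $d\geq2$, we let $\ell_{1}\uparrow D$.
\end{proof}

\begin{remark}[Convex source potentials]\label{rem:convex}
\normalfont
Suppose that the source is $e^{-V}\dd x$, with $V$ and $\frac\Lambda2|\cdot|^{2}-V$ finite and convex. Then $\Lip(T)^{2}\leq\Lambda\int_{0}^{D^{2}/4}e^{\rho t}\dd t$ for the targets of Theorem \ref{thm:gauss}. As above, we may assume that $\Lambda=1$ and that the data are smooth. The derivation of \eqref{eq:key} used only $f(0)=0$, $f'>0$, and $f''\geq0$. Following \cite{Gwozdz}, we take $f'(s):=(\int_{0}^{R^{2}-s^{2}}e^{\rho t}\dd t)^{-1/2}$, for which $f''/f'=\rho s+sf'^{2}$. Now $\jump{\nabla V(S)}=2M\delta$, where $M$ is an average of $\Hess V$, so that $0\preceq M\preceq\Id$. By polarisation, \eqref{eq:first}, and $0\leq p<f\leq sf'$,
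\[
s\langle\beta,M\delta\rangle\leq\tfrac14M[s\beta+\delta]\leq\tfrac14(p+sf')^{2}<s^{2}f'^{2}.
\]
This contradicts \eqref{eq:key}, and so $\Lip(T)\leq1/f'(0)$.
\end{remark}

\section{Comparison of the constants and an open question}\label{sec:constants}

The constant of \cite[Section 2.4]{Gwozdz} is defined by
\[
\frac1{C_{1}}=\lim_{s\to\infty}s\exp\left(-\int_{0}^{s}\Bigl(1-\frac1{\mathcal{Q}(r)}\Bigr)\frac{\dd r}{r}\right),
\qquad\text{where}\quad\mathcal{Q}+2\log\mathcal{Q}-\frac1{\mathcal{Q}}=\frac{r^{2}}2.
\]

\begin{lemma}[Comparison]
We have $C_{0}<C_{1}$.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:C0} gives
\[
1/C_{0}=\sqrt{2\pi}\,\Bigl(2\sqrt{5/6}\,\operatorname{arsinh}\sqrt{6/5}-\tfrac53\bigl(\sqrt{11/5}-1\bigr)\Bigr)=2.3163\ldots.
\]
Integration by parts gives $-\log C_{1}=\int_{0}^{\infty}\log r\dd(1-1/\mathcal{Q}(r))$. With $x=1/\mathcal{Q}$, we have $r^{2}=2g(x)(1-x)/x$, where
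\[
g(x):=1+x+\frac{2x\log(1/x)}{1-x}=1+x+\int_{0}^{1}\frac{2x\dd t}{t+(1-t)x}.
\]
It follows that $C_{1}^{-2}=2\exp\int_{0}^{1}\log g$. The last expression for $g$ shows that $g$, and hence $\log g$, is concave, so the midpoint rule overestimates the integral. With the nodes $0.1,0.3,\ldots,0.9$,
\[
C_{1}^{-10}\leq32\cdot1.612\cdot2.332\cdot2.887\cdot3.365\cdot3.797<4438<2.316^{10}<C_{0}^{-10}.\qedhere
\]
\end{proof}

We do not claim that $C_{0}$ is optimal, and we leave open whether it can be replaced by $1/\sqrt{2\pi}$, as conjectured in \cite[Question 6.1]{Gwozdz}.

\begin{thebibliography}{99}

\bibitem{AndrewsClutterbuck}
B.~Andrews and J.~Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{AzePenot}
D.~Az\'e and J.-P.~Penot, \emph{Uniformly convex and uniformly smooth convex functions}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{4} (1995), 705--730.

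\bibitem{Borell}
C.~Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. \textbf{6} (1975), 111--136.

\bibitem{Brenier}
Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{Caffarelli}
L.~A.~Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563.

\bibitem{CorderoFigalli}
D.~Cordero-Erausquin and A.~Figalli, \emph{Regularity of monotone transport maps between unbounded domains}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 7101--7112; arXiv:1902.07621.

\bibitem{GozlanSylvestre}
N.~Gozlan and M.~Sylvestre, \emph{Global regularity estimates for optimal transport via entropic regularisation}, arXiv:2501.11382.

\bibitem{Gwozdz}
M.~Gw\'o\'zd\'z, \emph{Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets}, arXiv:2608.15906.

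\bibitem{HLT}
J.-Y.~Hung, J.~Liu, and N.~Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem{Kolesnikov}
A.~V.~Kolesnikov, \emph{Mass transportation and contractions}, arXiv:1103.1479.

\bibitem{Korevaar}
N.~J.~Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{McCann}
R.~J.~McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. \textbf{80} (1995), 309--323.

\bibitem{Prekopa}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Ruan}
Y.~Ruan, \emph{A contraction criterion for monotone measure-preserving maps via convex-order projection}, arXiv:2612.51013.

\end{thebibliography}

\end{document}
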